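# Probabilistic simple types terminate: a proof from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago and Heijltjes proved that the total probability in a simple type of the probabilistic Functional Machine Calculus is a lower bound on the probability of termination. We give a much shorter proof of the full theorem. Each type is interpreted by one inequality between worst-case termination probabilities of machine configurations. No distribution of outcomes is constructed and no loop is approximated. Soundness of iteration reduces to the fact that $z\ge w+pz$ and $p<1$ imply $z\ge w/(1-p)$.

## 1. Previous results and what is new

The probabilistic Functional Machine Calculus combines higher-order functions, coin tosses, labelled exits and unbounded loops. A type $\sigma\Rightarrow\delta$ describes an input stack and gives each exit label an output stack type and a probability. Write $|\delta|$ for the sum of these probabilities. The main theorem of Dal Lago and Heijltjes [1, Section 5] is the following.

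**Theorem.** *If $\vdash M:\varepsilon\Rightarrow\delta$, then $M$ terminates with probability at least $|\delta|$. In particular, if $|\delta|=1$, then $M$ terminates almost surely.*

Lower bounds of this kind for calculi without iteration are due to Antonelli, Dal Lago and Pistone [2] and to Heijltjes and Majury [3]. Heijltjes [4] introduced the deterministic calculus with exits and loops, and proved termination for typed terms without loops.

The only previous proof of the Theorem that I know of is in [1, Appendix D]. It is a reducibility argument in the style of Tait [5]. A term is reducible if, for each reducible input, there exists a suitable *return family*: a possibly infinite, prefix-free set of coin sequences, each paired with its outcome. The proof constructs such a family for each typing rule.

**What is new** here is the proof. We keep Tait's induction on typing derivations, but use a reducibility predicate that asks for no witness. In words, it says:

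> In any surroundings, the term succeeds with probability at least $\sum_i p_i v_i$, where $p_i$ is the probability that the type gives to exit $i$, and $v_i$ is the worst-case probability of success after that exit.

This removes the three laborious parts of the earlier argument.

| Rule | Proof in [1] | Proof here |
|---|---|---|
| Expansion | A further induction on evaluations, followed by transport of the return family | Instantiate a quantifier |
| Sequencing | Choose a family for each intermediate trace, graft the families together, then check the output stacks and sum over traces | Inspect three machine steps |
| Iteration | Build a sequence of families by induction, take a supremum, rebuild evaluations by a backward induction, and sum a geometric series | Solve $z\ge w+pz$ |

The proof is in Section 3 and uses no cited result. Section 2 recalls the calculus. Section 4 contains the routine check that our bound for the machine gives the big-step formulation used in [1].

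**Credit for the ingredients.** Testing a term against continuations is the idea behind $\top\top$-lifting [6, 7]. Bizjak and Birkedal [8] use it with termination probabilities to compare programs. Valuing a program by the values of its exits comes from expectation transformers [9]. Quantifying over an untouched part of the state is familiar from models of separation logic [10]. Taking the infimum of termination probabilities over a set of states is the idea behind the zero–one law for probabilistic termination [11, 9]. The contribution of this note is Definition 1, which combines these ideas so that every typing rule can be checked directly.

## 2. The calculus

The calculus and its types are those of [1]. We write all stacks and stack types with the top on the right, whereas [1] reverses stack types to the left of $\Rightarrow$.

### Terms and machine

Let $i,j$ range over labels, which include $\top$ and $\bot$. Terms are
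$$
M,N ::= x \mid \langle x\rangle.M \mid [N].M \mid i \mid M;i\to N \mid M^i \mid {?a}.M .
$$
The prefixes $\langle x\rangle$ and $?a$ bind the variables $x$ and $a$. Terms are taken up to renaming of bound variables, and substitution avoids capture.

A *configuration* $(S,M,K)$ consists of a stack $S$ of terms, a term $M$, and a list $K$ of handlers $(i\to N)$. We write $\varepsilon$ for any empty list. The deterministic steps are:
$$
\begin{array}{lrcll}
\text{push} & (S,\ [N].M,\ K) &\longrightarrow& (SN,\ M,\ K)\\
\text{pop} & (SN,\ \langle x\rangle.M,\ K) &\longrightarrow& (S,\ \{N/x\}M,\ K)\\
\text{case} & (S,\ M;i\to N,\ K) &\longrightarrow& (S,\ M,\ (i\to N)K)\\
\text{loop} & (S,\ M^i,\ K) &\longrightarrow& (S,\ M,\ (i\to M^i)K)\\
\text{select} & (S,\ i,\ (i\to N)K) &\longrightarrow& (S,\ N,\ K)\\
\text{reject} & (S,\ j,\ (i\to N)K) &\longrightarrow& (S,\ j,\ K) & (j\ne i).
\end{array}
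$$
The configuration $(S,{?a}.M,K)$ reads a fair coin $b\in\{\top,\bot\}$ and steps to $(S,\{b/a\}M,K)$. Configurations of the form $(S,i,\varepsilon)$ are *final*.

Let $\mathrm{Tr}(c)$ be the set of finite coin sequences $t$ such that the machine, started at $c$, reaches a final configuration having read exactly $t$. The termination probability is
$$
P(c)=\sum_{t\in \mathrm{Tr}(c)}2^{-|t|}.
$$
The coins determine the run, and final configurations have no steps, so $\mathrm{Tr}(c)$ is prefix-free. Thus $P(c)$ sums probabilities of disjoint events and lies in $[0,1]$. It equals $1$ when $c$ is final. Splitting off the first step gives
$$
P(c)=P(c')\quad\text{for each deterministic step } c\longrightarrow c', \tag{1}
$$
$$
P(S,{?a}.M,K)=\tfrac12P(S,\{\top/a\}M,K)+\tfrac12P(S,\{\bot/a\}M,K). \tag{2}
$$

### Types

Types, stack types and distribution types are
$$
A ::= \sigma\Rightarrow\delta,\qquad
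\rho,\sigma,\tau ::= A_1\cdots A_n,\qquad
\gamma,\delta ::= \bigoplus_{i\in I}\tau_i.p_i\,i .
$$
Here $I$ is a finite set of labels, and the $p_i$ are nonnegative rationals with $|\delta|=\sum_i p_i\le1$. The empty distribution type is $0$. There are four operations:

- $q\cdot\delta$ multiplies each $p_i$ by $q$.
- $\rho\delta$ replaces each $\tau_i$ by $\rho\tau_i$.
- $\gamma\oplus\delta$ is the union of distribution types with no common label.
- $\gamma+\delta$ is their union with the probabilities of common labels added. It is defined when common labels have the same stack type.

The typing rules are:
$$
\frac{}{\Gamma,x:A\vdash x:A}\ \text{variable}
\qquad
\frac{}{\Gamma\vdash M:\varepsilon\Rightarrow0}\ \text{zero}
\qquad
\frac{}{\Gamma\vdash i:\varepsilon\Rightarrow\varepsilon.1i}\ \text{choice}
$$

$$
\frac{\Gamma\vdash N:A\qquad\Gamma\vdash M:\sigma A\Rightarrow\delta}{\Gamma\vdash[N].M:\sigma\Rightarrow\delta}\ \text{push}
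\qquad
\frac{\Gamma,x:A\vdash M:\sigma\Rightarrow\delta}{\Gamma\vdash\langle x\rangle.M:\sigma A\Rightarrow\delta}\ \text{pop}
$$

$$
\frac{\Gamma\vdash M:\sigma\Rightarrow\delta}{\Gamma\vdash M:\rho\sigma\Rightarrow\rho\delta}\ \text{expand}
\qquad
\frac{\Gamma\vdash M:\rho\Rightarrow\gamma\oplus\sigma.p\,i\qquad\Gamma\vdash N:\sigma\Rightarrow\delta}{\Gamma\vdash M;i\to N:\rho\Rightarrow\gamma+p\cdot\delta}\ \text{sequence}
$$

$$
\frac{\Gamma\vdash M:\sigma\Rightarrow\delta\oplus\sigma.p\,i\qquad p\ne1}{\Gamma\vdash M^i:\sigma\Rightarrow\frac1{1-p}\cdot\delta}\ \text{iterate}
$$

$$
\frac{\Gamma,a:(\varepsilon\Rightarrow\varepsilon.1\top)\vdash M:\sigma\Rightarrow\gamma\qquad\Gamma,a:(\varepsilon\Rightarrow\varepsilon.1\bot)\vdash M:\sigma\Rightarrow\delta}{\Gamma\vdash{?a}.M:\sigma\Rightarrow\frac12\cdot\gamma+\frac12\cdot\delta}\ \text{sample}
$$

As in [1], summands of probability zero may be inserted or omitted, and *sequence* needs no premise on $N$ when $p=0$. These conventions give the special forms of *sequence* and *iterate* in which $i$ is not a label of the distribution type of $M$.

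## 3. The proof

A *frame* $e=(R,K)$ is an arbitrary stack $R$ together with an arbitrary handler list $K$. Neither is required to be typed. Infima are taken in $[0,1]$, so $\inf\varnothing=1$.

**Definition 1.** By induction on types, define sets of terms $[\![A]\!]$, sets of stacks $[\![\sigma]\!]$, and numbers $v_e(\sigma,M)$ and $w_e(\delta)$ in $[0,1]$:
$$
\begin{aligned}
[\![A_1\cdots A_n]\!]&=\{N_1\cdots N_n \mid N_k\in[\![A_k]\!]\text{ for all }k\},\\
v_{(R,K)}(\sigma,M)&=\inf\{P(RS,M,K)\mid S\in[\![\sigma]\!]\},\\
w_e\Big(\bigoplus_{i}\tau_i.p_i\,i\Big)&=\sum_{i} p_i\,v_e(\tau_i,i),\\
[\![\sigma\Rightarrow\delta]\!]&=\{M\mid v_e(\sigma,M)\ge w_e(\delta)\text{ for every frame }e\}.
\end{aligned}
$$

Equivalently, $M\in[\![\sigma\Rightarrow\delta]\!]$ means that $P(RS,M,K)\ge w_{(R,K)}(\delta)$ for all $R$, $K$ and $S\in[\![\sigma]\!]$.

The function $w_e$ is additive for both $\oplus$ and $+$, and $w_e(q\cdot\delta)=q\,w_e(\delta)$. Summands of probability zero do not affect $w_e$, so they do not affect the interpretation of any type.

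**Lemma 2.** *If $M\in[\![\rho\Rightarrow\gamma\oplus\sigma.p\,i]\!]$, then for every term $N$ and every frame $e$,*
$$
v_e(\rho,\ M;i\to N)\ \ge\ w_e(\gamma)+p\,v_e(\sigma,N).
$$

*Proof.* Let $e=(R,K)$ and $e'=(R,(i\to N)K)$. Then
$$
v_e(\rho,\ M;i\to N)=v_{e'}(\rho,M)\ \ge\ w_{e'}(\gamma)+p\,v_{e'}(\sigma,i)=w_e(\gamma)+p\,v_e(\sigma,N).
$$
The first equality is (1) for the *case* step. The inequality is the hypothesis at $e'$. The last equality is (1) for *reject* on each label of $\gamma$, all of which differ from $i$, and for *select* on $i$. ∎

A substitution $\mu$ *fits* $\Gamma$ if $\mu(x)\in[\![A]\!]$ for every $x:A$ in $\Gamma$.

**Lemma 3.** *If $\Gamma\vdash M:A$ and $\mu$ fits $\Gamma$, then $\mu M\in[\![A]\!]$.*

*Proof.* We use induction on the derivation, for all $\mu$ at once, with the notation of the rules above. Fix a frame $e=(R,K)$.

**Variable.** This is the assumption on $\mu$.

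**Zero.** We have $w_e(0)=0$.

**Choice.** We have $w_e(\varepsilon.1i)=v_e(\varepsilon,i)$.

**Push.** Let $S\in[\![\sigma]\!]$. The induction hypothesis for $N$ gives $S(\mu N)\in[\![\sigma A]\!]$. By (1) and the hypothesis for $M$,
$$
P(RS,\ \mu([N].M),\ K)=P(RS(\mu N),\ \mu M,\ K)\ge w_e(\delta).
$$

**Pop.** Let $SN\in[\![\sigma A]\!]$. Then $\mu'=\mu[x\mapsto N]$ fits $\Gamma,x:A$. By (1) and the hypothesis,
$$
P(RSN,\ \mu(\langle x\rangle.M),\ K)=P(RS,\ \mu'M,\ K)\ge w_e(\delta).
$$

**Sample.** By the choice case, $\mu_\top=\mu[a\mapsto\top]$ and $\mu_\bot=\mu[a\mapsto\bot]$ fit the contexts of the two premises. For $S\in[\![\sigma]\!]$, equation (2) and the hypotheses give
$$
\begin{aligned}
P(RS,\ \mu({?a}.M),\ K)&=\tfrac12P(RS,\mu_\top M,K)+\tfrac12P(RS,\mu_\bot M,K)\\
&\ge\tfrac12w_e(\gamma)+\tfrac12w_e(\delta).
\end{aligned}
$$

**Expand.** Let $U\in[\![\rho]\!]$ and $S\in[\![\sigma]\!]$. The hypothesis at the frame $(RU,K)$ gives the first inequality in
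$$
P(RUS,\ \mu M,\ K)\ \ge\ w_{(RU,K)}(\delta)\ \ge\ w_e(\rho\delta).
$$
For the second, $T\in[\![\tau_i]\!]$ implies $UT\in[\![\rho\tau_i]\!]$, so $v_{(RU,K)}(\tau_i,i)\ge v_e(\rho\tau_i,i)$ for each summand of $\delta$.

**Sequence.** By the hypotheses and Lemma 2,
$$
v_e(\rho,\ \mu M;i\to\mu N)\ \ge\ w_e(\gamma)+p\,v_e(\sigma,\mu N)\ \ge\ w_e(\gamma)+p\,w_e(\delta).
$$
When $p=0$, this needs no hypothesis on $N$.

**Iterate.** Let $L=(\mu M)^i$. For every stack $S$, the configurations $(S,L,K)$ and $(S,\ \mu M;i\to L,\ K)$ step to the same configuration. So (1), the hypothesis for $M$, and Lemma 2 with $N=L$ give
$$
v_e(\sigma,L)=v_e(\sigma,\ \mu M;i\to L)\ \ge\ w_e(\delta)+p\,v_e(\sigma,L).
$$
Since $v_e(\sigma,L)$ is finite and $p<1$, it follows that $v_e(\sigma,L)\ge w_e(\delta)/(1-p)$. ∎

The last case is not circular, because Lemma 2 assumes nothing about $N$.

**Proof of the Theorem.** Let $\delta=\bigoplus_i\tau_i.p_i\,i$. By Lemma 3 with the empty substitution, $M\in[\![\varepsilon\Rightarrow\delta]\!]$. Take $e=(\varepsilon,\varepsilon)$. Every configuration $(T,i,\varepsilon)$ is final, so $v_e(\tau_i,i)=1$ for each $i$. Hence
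$$
P(\varepsilon,M,\varepsilon)=v_e(\varepsilon,M)\ \ge\ w_e(\delta)=\sum_i p_i=|\delta|.\qquad∎
$$

**Remark (individual exits).** The proof in [1] also bounds each exit separately, and so does ours. Lemmas 2 and 3 use only that $P$ takes values in $[0,1]$ and satisfies (1) and (2). These facts also hold for the probability $P_j$ of terminating with a given label $j$ of $\delta$. With $P_j$ in place of $P$, the empty frame has $v_e(\tau_j,j)=1$, so $P_j(\varepsilon,M,\varepsilon)\ge p_j$. If $|\delta|=1$, all these bounds are equalities, because $\sum_jP_j\le1$.

## 4. The big-step formulation

In [1], termination probability is phrased using a big-step relation, which we write $S,M\Downarrow_t T,j$, where $t$ is the coin sequence read. That relation describes exactly the successful machine runs [4, Proposition 5.4, as restated in 1, Section 3]. To be self-contained, we prove the one direction we need. It involves neither types nor probabilities.

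The relation is generated by the axiom $S,i\Downarrow_\varepsilon S,i$ and the rules
$$
\frac{SN,M\Downarrow_tT,j}{S,[N].M\Downarrow_tT,j}
\qquad
\frac{S,\{N/x\}M\Downarrow_tT,j}{SN,\langle x\rangle.M\Downarrow_tT,j}
\qquad
\frac{S,\{b/a\}M\Downarrow_tT,j}{S,{?a}.M\Downarrow_{bt}T,j}
$$

$$
\frac{R,M\Downarrow_rS,i\qquad S,N\Downarrow_tT,j}{R,(M;i\to N)\Downarrow_{rt}T,j}
\qquad
\frac{R,M\Downarrow_tT,j\qquad j\ne i}{R,(M;i\to N)\Downarrow_tT,j},
$$
together with two loop rules. The loop rules are the last two rules with $N=M^i$, and with $M^i$ as the term in the conclusion.

The termination probability of $M$ in [1] is the largest sum $\sum_{t\in F}2^{-|t|}$ over prefix-free sets $F$ in which every $t$ has an evaluation $\varepsilon,M\Downarrow_tT,j$. By the next lemma, $F=\mathrm{Tr}(\varepsilon,M,\varepsilon)$ is such a set. That probability is therefore at least $P(\varepsilon,M,\varepsilon)\ge|\delta|$, which is the Theorem exactly as stated in [1].

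**Lemma 4.** *If the machine goes from $(S,M,\varepsilon)$ to $(T,j,\varepsilon)$ reading $t$, then $S,M\Downarrow_tT,j$.*

*Proof.* Write $(S,X)\Leftarrow_u(S',X')$ if $S',X'\Downarrow_tT,j$ implies $S,X\Downarrow_{ut}T,j$ for all $t,T,j$. This relation is preserved by appending "$;i\to N$" to both terms. Indeed, an evaluation of $X';i\to N$ ends in one of the two case rules, and we can replace its first premise.

Read a configuration $(S,M,(i_1\to N_1)\cdots(i_n\to N_n))$ as the pair
$$
(S,\ M;i_1\to N_1;\cdots;i_n\to N_n),
$$
with cases associated to the left. We claim that a step $c\longrightarrow c'$ reading $u$ (one coin or none) gives $c\Leftarrow_uc'$. By the preceding paragraph, it suffices to check the steps of Section 2 with $K=\varepsilon$.

- Push, pop and sampling are each one big-step rule.
- For *case*, the two pairs are identical.
- For *loop*, the rules for $M^i$ and for $M;i\to M^i$ have the same premises.
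- For *select* and *reject*, use the axiom and the corresponding case rule.

Now start from $T,j\Downarrow_\varepsilon T,j$ and apply the claim backwards along the run. ∎

## References

1. U. Dal Lago and W. Heijltjes. *Probabilistic Simple Types for Almost-Sure Termination (Extended Version).* arXiv:2611.23003, 2026.
2. M. Antonelli, U. Dal Lago and P. Pistone. *Curry and Howard Meet Borel.* LICS 2022. arXiv:2203.11265.
3. W. Heijltjes and G. Majury. *Simple Types for Probabilistic Termination.* CSL 2025, LIPIcs 326, article 31.
4. W. Heijltjes. *The Functional Machine Calculus III: Control.* MFPS 2025. arXiv:2510.07851.
5. W. W. Tait. *Intensional Interpretations of Functionals of Finite Type I.* Journal of Symbolic Logic 32, 1967.
6. A. M. Pitts. *Parametric Polymorphism and Operational Equivalence.* Mathematical Structures in Computer Science 10, 2000.
7. S. Lindley and I. Stark. *Reducibility and ⊤⊤-Lifting for Computation Types.* TLCA 2005, LNCS 3461, 262–277.
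8. A. Bizjak and L. Birkedal. *Step-Indexed Logical Relations for Probability.* FoSSaCS 2015. arXiv:1501.02623.
9. A. McIver and C. Morgan. *Abstraction, Refinement and Proof for Probabilistic Systems.* Springer, 2005.
10. L. Birkedal and H. Yang. *Relational Parametricity and Separation Logic.* Logical Methods in Computer Science 4(2), 2008.
11. S. Hart, M. Sharir and A. Pnueli. *Termination of Probabilistic Concurrent Programs.* ACM Transactions on Programming Languages and Systems 5(3), 1983.
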